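# Generation and nonlinear persistence of oblique dark solitons in hypersonic flow of a Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the full two-dimensional Gross–Pitaevskii equation it is proved that a smooth penetrable obstacle in a flow with large Mach number $M$ generates oblique dark solitons. Their number and slopes are determined from the obstacle potential. The solitons reach a length of order $M\ln M$ and persist up to times $M^\beta$, for any $\beta<1/7$, even if an arbitrary disturbance with energy up to $M$ is placed downstream.

*Introduction.* A supersonic flow of a Bose–Einstein condensate (BEC) past an obstacle is known to leave a wake of straight density dips. El, Gammal and Kamchatnov [1] described these dips by an exact oblique soliton solution of the Gross–Pitaevskii (GP) equation. Their evidence that an obstacle produces such solitons, and that the solitons are stable, was numerical. Similar patterns were later observed in polariton fluids [2].

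The apparent stability calls for an explanation, since a straight dark soliton is unstable to bending [3,4]. Kamchatnov and Pitaevskii [5] argued that a fast flow makes this instability convective. The critical Mach number, about 1.44, was computed in [5–7]. This theory is linear and treats an infinite soliton without an obstacle. It does not say whether the strongly nonlinear vortex region downstream can act back on the wake. That is a real possibility, because short waves outrun any flow. For the formation of the wake, a formal reduction to the one-dimensional nonlinear Schrödinger (NLS) equation at $M\gg1$ was developed for slender bodies in [8,9]. To my knowledge, neither the generation of oblique solitons nor their nonlinear stabilization by the flow has been proved.

In this Letter both are proved for large $M$. According to linear theory, the bending instability amplifies a seed of size $M^{-1/2}$ to order one in a time $O(\ln M)$. The wake will be controlled for a power of $M$, with no description of the vortex region other than a bound on its energy. The idea that kinetic energy limits how much of a solution can outrun a given velocity is known [10] (see also [11]). Here it is applied to the deviation from an unstable background, with constants independent of the large energy.

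*Basic equations.* Let the density and sound velocity of the oncoming flow equal unity. The obstacle potential is $MW(x,y)$, where $W$ is real, smooth, independent of $M$, and supported in the square $|x|,|y|\le R$. Writing the order parameter as $e^{iMx-i(1+M^2/2)t}\psi$, we have
$$
i\psi_t+G(\psi)=0,\qquad G(\psi)=iM\psi_x+\tfrac12\Delta\psi-(\rho+MW)\psi,\qquad \rho=|\psi|^2-1. \tag{1}
$$
The initial state $\psi_0$ is such that $\psi_0-1$ lies in every Sobolev space $H^s$. The solution is then smooth and global by the standard theory [12], which is unaffected by the potential. The energy in the frame of the fluid obeys
$$
E=\tfrac12\int(|\nabla\psi|^2+\rho^2),\qquad \frac{dE}{dt}=-M\int\nabla W\cdot\mathbf j(\psi),\qquad \mathbf j(\psi)=\operatorname{Im}\bar\psi\nabla\psi. \tag{2}
$$
For $W=0$ and $0<|c|<1$, the oblique soliton of [1] is the steady solution
$$
S_c=\varphi_c(y\cos\gamma-x\sin\gamma),\qquad \varphi_c(\xi)=\nu\tanh\nu\xi+ic,\qquad \nu=\sqrt{1-c^2},\quad\sin\gamma=c/M. \tag{3}
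$$
The parameters used there are $p=c^2$ and $a=\cot\gamma$.

Below, $\|\cdot\|$ and $\|\cdot\|_q$ are the $L^2$ and $L^q$ norms, and a subscript such as $x<0$ restricts the domain. Constants $C$ do not depend on $M$, and $o(\cdot)$ refers to $M\to\infty$.

*Steady wake solution.* A fluid element crossing the obstacle acquires the phase $-\theta(y)$, where
$$
\Theta(x,y)=\int_{-\infty}^xW(x',y)\,dx',\qquad\theta(y)=\Theta(+\infty,y).
$$
Let $\Psi(X,y)$ solve
$$
i\Psi_X+\tfrac12\Psi_{yy}=(|\Psi|^2-1)\Psi,\qquad\Psi(0,y)=e^{-i\theta(y)}. \tag{4}
$$
The function $\Psi-1$ is Schwartz in $y$. The conservation laws of (4) bound $\|\Psi\|_\infty$ and all Sobolev norms of $\Psi_y$ and $|\Psi|^2-1$ uniformly in $X$ [13]. Define the wake
$$
\psi_*=e^{-i\Theta}\quad(x\le R),\qquad \psi_*=\Psi(x/M,y)\quad(x>R).
$$

**Theorem 1.** *There is $\kappa>0$, depending only on $W$, with the following property. Let $0<\beta<1/7$ and $M\ge M_0(W,\beta)$, and suppose that*
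$$
E(\psi_0)\le M,\qquad\|\psi_0-1\|_{x<-R}\le M^{-1/2}. \tag{5}
$$
*Then for all $0\le t\le M^\beta$,*
$$
\|\psi(t)-\psi_*\|_{D_t}\le M^{-1/4},\qquad D_t=\{x<\min(Mt/2-R-1,\ \kappa M\ln M)\}. \tag{6}
$$

The sudden start $\psi_0=1$ used in [1] satisfies (5). So do states containing many vortices and large-amplitude waves in $x>-R$. The error in (6) is small without division by the length of the wake, so it is small on every disk in $D_t$.

For the proof we put
$$
\lambda=\ln M,\quad K=\kappa\lambda,\quad T=M^\beta,\quad\mathcal E=MT\lambda,\quad\eta=T^{3/2}M^{-1/2}\lambda .
$$
For large $M$ we have $\eta\le M^{-2/7}$. The value of $\kappa\le1$ is fixed later.

First we make $\psi_*$ an accurate approximate solution. Let $\zeta(x)$ rise smoothly from 0 at $x=R$ to 1 at $x=R+1$, and set
$$
A_0=e^{-i\Theta}+\zeta(x)\,[\Psi(x/M,y)-e^{-i\theta}].
$$
The terms of order $M$ in $G(e^{-i\Theta})$ cancel, and the bracket is $O(1/M)$ on $[R,R+1]$. Hence
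$$
G(A_0)=\sigma+\zeta\,\Psi_{XX}/(2M^2),
$$
where $\sigma$ is supported in $-R\le x\le R+1$ and is bounded in each $H^s$ uniformly in $M$. The function
$$
b=ie^{-i\Theta}\int_{-\infty}^xe^{i\Theta}\sigma\,dx'
$$
solves $ib_x-Wb=-\sigma$. Therefore $G(A_0+b/M)$ is $O(1/M)$ in $L^2(dy)$ uniformly in $x$, and it vanishes for $x\le-R$.

Let $A=A_0+b/M$ for $x\le(K+2)M$, and interpolate smoothly to $A=1$ for $x\ge(K+3)M$. Then $A=1$ for $x\le-R$, the gradient of $A$ is bounded near the obstacle, and
$$
\|A\|_\infty\le C,\qquad\|\nabla A\|^2\le CM\lambda,\qquad\|G(A)\|_{x<(K+2)M}+\|A-\psi_*\|_{x<(K+2)M}\le C\sqrt{\lambda/M}. \tag{7}
$$
The deviation $\delta=\psi-A$ satisfies
$$
i\delta_t=H\delta+N-G(A),\qquad H=-iM\partial_x-\tfrac12\Delta+MW,
$$
with $N=\rho\,\delta+(|\psi|^2-|A|^2)A$. The following pointwise bounds hold:
$$
|N|\le C(|\delta|+|\delta|^3),\qquad|\operatorname{Im}N\bar\delta|\le C(|\delta|^2+|\delta|^3)\le C(|\delta|^2+\rho^2). \tag{8}
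$$

*Linear waves near the obstacle.* We need two estimates for $H$ with explicit dependence on $M$. They must cover short waves that are almost at rest relative to the obstacle.

**Lemma 1.** *Let $iu_t=Hu+F$ on an interval $I=[t_0,t_1]$ with $|I|\le1$, and put $[u]=\|u(t_0)\|+\int_I\|F\|\,dt$. Then $\|u(t)\|\le[u]$, and*
$$
\int_I\|u\|_6^3\,dt\le C(1+\sqrt M\,|I|)\,[u]^3, \tag{9}
$$
$$
M\Big|\int_I\!\int W_x|u|^2\Big|\le C\sqrt M\,[u]^2. \tag{10}
$$
*If $Wu=0$, the factor $1+\sqrt M|I|$ in (9) can be omitted.*

*Proof.* Multiplication by $e^{iMx}$ transforms $H$ into $h-M^2/2$, where $h=-\frac12\Delta+MW$. So we may work with the unitary group $U(t)=e^{-ith}$.

Fujiwara's theorem [14] concerns real potentials whose derivatives of order two and higher are bounded. It states that the kernel of the propagator is at most $C/|t|$ for $|t|\le t'$, with $C$ and $t'$ depending only on those bounds. Measure length in units of $M^{-1/4}$ and time in units of $M^{-1/2}$. The potential becomes $M^{1/2}W(M^{-1/4}\mathbf r)$, which meets this condition uniformly in $M$. The resulting $L^3_tL^6$ Strichartz estimate is scale invariant, so it holds on intervals of length $M^{-1/2}$. Summing over such intervals gives (9). If $Wu=0$, the free Strichartz estimate applies instead.

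By Duhamel's formula, (10) follows if for every interval $I'\subset[0,1]$
$$
M\Big|\int_{I'}\langle W_xUf,Uf'\rangle\,dt\Big|\le C\sqrt M\,\|f\|\,\|f'\|. \tag{11}
$$
Take a smooth compactly supported $B$ with $0\le B\le1$ and $B=1$ on the support of $W$. For $P\ge\sqrt M$, let $Q$ be the supremum of $\int_0^1\|BUf\|^2dt$ over unit vectors $f$ in the spectral subspace $P^2\le h<4P^2$. For such $f$ and $u=Uf$ we have $\|\nabla u\|\le CP$. The Morawetz identity with weight $w=(1+|\mathbf r|^2)^{1/2}$ reads
$$
\frac d{dt}\int\nabla w\cdot\mathbf j(u)=\int D^2w(\nabla u,\nabla\bar u)-\int\big(\tfrac14\Delta^2w+M\nabla w\cdot\nabla W\big)|u|^2 .
$$
Since $D^2w$ is positive definite, $\int_0^1\|B\nabla u\|^2dt\le C(P+MQ)$.

The same bound applies to $u_1=P^2h^{-1}u$, which lies in the same spectral subspace and has norm at most one. Integrating $P^2\|Bu\|^2=\langle B^2u,hu_1\rangle$ by parts in space, and then over time, gives
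$$
P^2Q\le C(P+MQ).
$$
Thus $Q\le C/P$ for $P\ge P_0=C_0\sqrt M$, provided $C_0$ is large. Summing over dyadic $P\ge P_0$ yields $\int_0^1\|BUf\|^2dt\le C\|f\|^2/P_0$ on the subspace $h\ge P_0^2$. This proves (11) when both $f$ and $f'$ belong to that subspace.

If one of them, say $f$, belongs to the subspace $h<P_0^2$, then $\|\nabla Uf\|\le C\sqrt M\|f\|$. In this case (11) follows by integrating
$$
\frac d{dt}\langle-i\partial_xUf,Uf'\rangle=-M\langle W_xUf,Uf'\rangle .\qquad\square
$$

*Convection of large disturbances.* Let $z=x-Mt$ be the coordinate moving with the fluid. A cutoff of width $\ell$ is a smooth function $\chi(z)$ that decreases from 1 to 0 over an interval of length $\ell$, with $|\chi'|\le C/\ell$ and $|\chi''|\le C/\ell^2$. For $u=\chi\delta$ we have
$$
iu_t=Hu+F,\qquad F=\chi\,(N-G(A))+\chi'\delta_x+\tfrac12\chi''\delta. \tag{12}
$$
The next lemma says that no disturbance of energy $\mathcal E$ moves appreciably through the fluid at half the flow velocity. The difficulty is that $\delta$ may be large next to the region of interest, so the cubic term is not known to be small. We handle it by induction on the time scale.

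**Lemma 2.** *There is $\tau_*\in(0,1/4]$, depending only on $W$, such that the following holds for large $M$. Let $1/M\le\tau\le\tau_*$, and let $I=[t_0,t_1]$ have length at most $\tau$. Suppose that $E\le\mathcal E$ on $I$ and*
$$
\|\delta(t_0)\|_{x<x_0}\le\mu,\qquad\eta\le\mu\le M^{-1/4},\qquad x_0\le(K+1)M .
$$
*Then there is a cutoff $\chi$ such that $[\chi\delta]\le2\mu$ on $I$, with*
$$
\chi=1\ \text{ for } x<x_0+M(t-t_0)-M\tau/2,\qquad \chi=0\ \text{ for } x>x_0+M(t-t_0).
$$

*Proof.* By (7), $\|\nabla\delta\|\le C\sqrt{\mathcal E}$. Also $\|G(A)\|\le\mu$ on all the regions considered below.

Put $v=M/\lambda^2$ and $\tau_j=2^{j-J}\tau$ for $0\le j\le J$. Choose $J$ so that $\lambda\le v^2\tau_0<2\lambda$; then $1\le J\le3\lambda$. Define
$$
d_j=(j+2)v\tau_j,\qquad e_j=C_2\Big[\tau_j\mu+(1+\sqrt M\tau_j)\mu^3+\frac{\lambda\sqrt{\mathcal E}}v+\frac\mu{v^2\tau_j}\Big].
$$
We have $\sqrt M\mu^2\le1$ and $\lambda^2\sqrt{\mathcal E}/v=\eta\lambda^{7/2}/T=o(\mu)$. Hence
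$$
\sum_{j=0}^Je_j\le4C_2\tau\mu+o(\mu)\le\mu/2, \tag{13}
$$
once $\tau_*$ is small in terms of $C_2$.

We prove the following statement by induction on $j$. Let $I'\subset I$ have length at most $\tau_j$, and let $Y\le x_0-Mt_0$. Suppose that at the start of $I'$
$$
n:=\|\delta\|_{z<Y}\le\mu+\sum_{j\le i<J}e_i .
$$
Then on the half-plane $z<Y-d_j$,
$$
\sup_{I'}\|\delta\|\le n+e_j,\qquad\int_{I'}\|\delta\|_6^3\,dt\le C_1(1+\sqrt M\tau_j)\mu^3. \tag{14}
$$
Here $C_1$ is eight times the constant in (9), and $C_2$ is chosen large in terms of $C_1$.

For $j=0$, take a cutoff of width $\ell=v\tau_0$ supported in $z\le Y$. Equations (8) and (12) give
$$
\frac d{dt}\|u\|^2\le C\|u\|^2+C\mathcal E+C(\mu+\sqrt{\mathcal E}/\ell)\|u\| .
$$
Thus $\|u\|\le n+C(\tau_0\mu+\sqrt{\tau_0\mathcal E}+\sqrt{\mathcal E}/v)\le n+e_0$. Now take a second cutoff of the same width, supported in $z\le Y-\ell$. The Gagliardo–Nirenberg inequality $\|u\|_6^3\le C\|u\|\|\nabla u\|^2$ bounds the integral in (14) by
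$$
C\tau_0\mu\,(\mathcal E+\mu^2/\ell^2)=o(\mu^3).
$$

For the step from $j$ to $j+1$, apply (14) successively to the two halves of $I'$. This is allowed because the norm at the midpoint is at most $n+e_j$. On $z<Y-2d_j$ we obtain, using (13),
$$
\sup_{I'}\|\delta\|\le n+2e_j\le2\mu,\qquad\int_{I'}\|\delta\|_6^3\,dt\le2C_1(1+\sqrt M\tau_j)\mu^3 .
$$
Take a cutoff of width $v\tau_{j+1}$ supported in this half-plane. It equals one for $z<Y-d_{j+1}$. By (8), (12) and the two bounds just obtained, $\int_{I'}\|F\|\,dt\le e_{j+1}$. Hence $[u]\le n+e_{j+1}\le2\mu$. Lemma 1 now gives (14) for $j+1$ with the same constant $C_1$.

The cutoff of the last step has the required properties, since $d_J\le M\tau/2$. $\square$

*Persistence of the wake.* We can now prove Theorem 1. Let $t_*$ be the largest time in $[0,T]$ up to which
$$
E(t)\le\mathcal E,\qquad\|\delta(t)\|_{x<-M}\le\eta. \tag{15}
$$
By (5), both inequalities are strict at $t=0$. We show that they hold on $[0,t_*]$ with an extra factor $1/2$. Continuity then gives $t_*=T$.

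A step of duration $\tau$ in Lemma 2 doubles the bound on $\delta$ and advances the controlled region downstream by $M\tau/2$. It follows that for $t\le t_*$ and $1\le m\le K$,
$$
\|\delta(t)\|_{x<\min(Mt/2-R-1,\ mM)}\le C_3^m\eta. \tag{16}
$$
Indeed, if $t\le2m+2$ we iterate from time zero with $x_0=-R$; for $t<1/M$ a single step with $\tau=1/M$ suffices. Otherwise we iterate from time $t-2m-2$ with $x_0=-M$. In both cases there are $O(m)$ steps, so $C_3$ depends only on $\tau_*$. We fix $\kappa$ so that $C_3^K\le M^{1/30}$. Since $2/7-1/30>1/4$, all the bounds in the iteration stay below $M^{-1/4}$, as Lemma 2 requires.

Consider first the energy. Equation (2) gives $|dE/dt|\le CM(1+E)$, so $E\le CM$ up to the time $t_e=8(R+2)/M$. Cover $[t_e,t_*]$ by $O(T)$ consecutive intervals. The interval starting at $t_0$ has length $\tau=\min(t_0/2,\tau_*)$, except that the last one may be shorter.

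On each interval $I$ apply Lemma 2 with $x_0=\min(Mt_0/2-R-1,M)$, using (16) with $m=1$. Since $x_0-M\tau/2>R$, we have $\psi=A+u$ on the obstacle, with $[u]\le C\eta$. The terms of (2) that are at most linear in $u$ contribute $O(M|I|)$ after an integration by parts. For the quadratic term we use
$$
\int\nabla W\cdot\mathbf j(u)=\frac d{dt}\int W|u|^2-M\int W_x|u|^2-2\operatorname{Im}\int WF\bar u .
$$
By (10), its contribution to the change of $E$ over $I$ is $O(M^{3/2}\eta^2)$. This is $o(M)$ because $3\beta<1/2$. Consequently
$$
E(t)\le CMT\le\mathcal E/2 .
$$

Consider next the upstream region. The fluid there has been exposed to short waves since $t=0$, so an exponential estimate would be useless. We use instead the stability of the uniform state.

On any subinterval of $[0,t_*]$ of length at most $\tau_*$, apply Lemma 2 with $\tau=\tau_*$ and $x_0=-R-1-M\tau_*$. The resulting $u$ vanishes on the obstacle and equals $\delta$ for $x<-M/2$. By the last assertion of Lemma 1,
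$$
\int_0^{t_*}\|\delta\|^3_{L^6(x<-M/2)}\,dt\le CT\eta^3. \tag{17}
$$
Fix $t_1\le t_*$. Take a cutoff of width $M/2$ which at time $t_1$ equals 1 for $x<-M$ and 0 for $x>-M/2$. At all earlier times it is also supported in $x\le-M/2$, where $A=1$ and $W=0$. In the coordinates $(z,y)$, the function $u=\chi\delta$ obeys
$$
iu_t+\tfrac12\Delta u-2\operatorname{Re}u=\chi N_2+(\chi'\delta)_z-\tfrac12\chi''\delta,\qquad|N_2|\le C(|\delta|^2+|\delta|^3).
$$
Since $|\delta|^2\le\eta|\delta|+|\delta|^3/\eta$, the bounds (16) and (17) give $\int_0^{t_1}\|\chi N_2\|\,dt\le CT\eta^2$.

The Bogoliubov propagator $\mathcal S(t)$ of the left-hand side acts on the Fourier transforms of $(\operatorname{Re}u,\operatorname{Im}u)$ by the matrix
$$
\begin{pmatrix}\cos\omega t&\dfrac{k^2}{2\omega}\sin\omega t\\[2mm]-\dfrac{k^2+4}{2\omega}\sin\omega t&\cos\omega t\end{pmatrix},\qquad\omega=|k|\sqrt{1+k^2/4}.
$$
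Hence $\|\mathcal S(t)f\|\le C(1+t)\|f\|$ and $\|\mathcal S(t)f_z\|\le C\|f\|_{H^1}$. Duhamel's formula yields
$$
\|u(t_1)\|\le C\Big(\frac T{\sqrt M}+\frac{T\sqrt{\mathcal E}}M+\frac{T^2\eta}{M^2}+T^2\eta^2\Big).
$$
Here $T\sqrt{\mathcal E}/M=\eta/\sqrt\lambda$. Moreover, $T^2\eta=\lambda M^{(7\beta-1)/2}\to0$ because $\beta<1/7$. So the right-hand side is $o(\eta)$.

Both inequalities in (15) have been improved, and therefore $t_*=T$. Estimate (6) follows from (7) and from (16) with $m=K$. $\square$

*Generation of oblique solitons.* It remains to identify the solitons in $\psi_*$. We write the Zakharov–Shabat problem [15] for (4) in the real form
$$
g_y=icg+i\Psi\bar g. \tag{18}
$$
A number $c\in(-1,1)$ is an eigenvalue if (18) has a nonzero decaying solution. As in the theory of phase imprinting [16], the problem at $X=0$ reduces to an equation for an angle. The substitution $g=i|g|e^{i(\vartheta-\theta)/2}$ gives $(\ln|g|)'=-\sin\vartheta$, and the solution decaying at $-\infty$ is determined by
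$$
\vartheta'=\theta'+2c-2\cos\vartheta,\qquad\vartheta(-R)=-\arccos c. \tag{19}
$$
It also decays at $+\infty$ exactly when
$$
\Phi(c):=\vartheta(R;c)-\arccos c\in2\pi\mathbb Z. \tag{20}
$$

**Theorem 2.** *Let $\theta\not\equiv0$. Then (20) has finitely many roots in $(-1,1)$, and at least two. For each root $c\ne0$ there are constants $\alpha$ and $y_c$ with the following property. Under the conditions of Theorem 1, let $\mathcal B\subset D_t$ be a disk of radius $\varrho$ centered at $(x_1,\,y_c+x_1\tan\gamma)$, with $x_1\ge M$. Then*
$$
\|\psi(t)-e^{i\alpha}S_c(x,y-y_c)\|_{\mathcal B}\le C_\varrho\,(M/x_1+M^{-1/4}). \tag{21}
$$
*If $0<|c|<1$ is not a root, the same bound holds for $|\psi|-1$ along the corresponding ray, with a constant depending on $c$.*

Thus, apart from the flow direction itself, the rays inside the Mach cone that carry a soliton are exactly those given by (20). Their slopes are $a=\sqrt{M^2-c^2}/c$. The reflection $y\to-y$ reverses the signs of the eigenvalues. In particular, every nonzero repulsive obstacle that is symmetric in $y$ generates at least one mirror pair of oblique solitons.

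*Proof.* By comparison of solutions of (19), $\Phi$ is continuous and strictly increasing on $[-1,1]$. Since $\int\theta'=0$,
$$
\Phi(1)=2\int_{-R}^R(1-\cos\vartheta)\,dy,\qquad\Phi(-1)=-2\pi-2\int_{-R}^R(1+\cos\vartheta)\,dy .
$$
Either integral can vanish only if the corresponding $\vartheta$ is constant, which forces $\theta\equiv0$. Hence $\Phi$ takes the values $0$ and $-2\pi$ inside the interval, and it meets $2\pi\mathbb Z$ finitely many times.

For the asymptotics we use Theorem 1.1 of Cuccagna and Jenkins [17]. It applies to solutions of the NLS equation in (4) whose initial data differ from $\tanh y$ by a function in $H^4\cap L^2(y^8dy)$. In every cone $|y|\le v_0X$ with $v_0<1$, such a solution equals a chain of separated solitons up to a uniform error $O(1/X)$. There is one soliton $e^{i\alpha}\varphi_c(y-cX-y_c)$ for each eigenvalue $c$, and the solitons are joined by constants of modulus one.

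Our $\Psi$ has equal limits at $y=\pm\infty$, so we first change the boundary values by adding or removing a black soliton. Let $g$ be the Jost solution of (18) with $c=0$ and $g\sim e^{y+i\pi/4}$ as $y\to-\infty$. It satisfies
$$
g_X=-\tfrac i2(|\Psi|^2-1)g-\tfrac12\Psi_y\bar g .
$$
Define
$$
\widetilde\Psi=\Psi+\frac{ig^2}{\Delta_0},\qquad \Delta_0=\Gamma+\int_{-\infty}^y|g|^2dy',
$$
where $\Gamma=1$ if zero is not an eigenvalue, and $\Gamma=-\|g\|^2$ if it is. Then $\partial_X\Delta_0=-\operatorname{Re}(\Psi\bar g^2)$ and $|\widetilde\Psi|^2=|\Psi|^2-\partial_y^2\ln|\Delta_0|$. Substitution shows that $\widetilde\Psi$ solves the same NLS equation. This is the double commutation transformation, which leaves all eigenvalues other than zero unchanged [18]. In both cases $\widetilde\Psi+\tanh y$ is Schwartz, so [17] applies to $-\widetilde\Psi$.

To return to $\Psi$, let $\varepsilon=\frac12|\Psi_y|^2+\frac12(|\Psi|^2-1)^2$. We have $\varepsilon_X=\partial_y\operatorname{Re}(\bar\Psi_X\Psi_y)$, and $\|\Psi_X\|$ is bounded. Hence $\int y^2\varepsilon\,dy\le C(1+X)^2$. Together with conservation of $\int\varepsilon\,dy$, this gives
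$$
\big\||\Psi|^2-1\big\|_1\le C\sqrt{1+X}.
$$
Since $|g_y|=|\Psi||g|$, it follows that $|g|\le\exp(y+C\sqrt{1+X})$. Thus $\widetilde\Psi-\Psi$ is exponentially small in $X$ near every ray $y=cX$ with $c<0$. The asymptotics of [17] therefore hold for $\Psi$ near these rays. Reflection in $y$ covers $c>0$.

Finally, $\sin\gamma=c/M$ and $\cos\gamma=1+O(M^{-2})$. On $\mathcal B$, the functions $S_c(x,y-y_c)$ and $\varphi_c(y-cx/M-y_c)$ therefore differ by $O(\lambda/M^2)$. Combining this with (6) proves the theorem. $\square$

*Strong obstacle limit.* The spectrum becomes explicit for strong obstacles. Let $W=sW_0$, where the corresponding phase $\theta_0$ is supported in $[-r,r]$ and $\theta_0'\ne0$ almost everywhere in that interval. Integrating (19) over $[-r,r]$ gives
$$
\Phi(c)=4rc-2\arccos c-2\int_{-r}^r\cos\vartheta\,dy .
$$
The derivative of $\vartheta-s\theta_0$ is bounded by 4, so the functions $e^{i(\vartheta-s\theta_0)}$ form a precompact family. By the Riemann–Lebesgue lemma, the integral tends to zero as $s\to\infty$, uniformly in $c$. If $2r/\pi$ is not an integer, then for large $s$ there are exactly $\lceil2r/\pi\rceil$ solitons on each side of the obstacle. Their parameters tend to the roots of
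$$
2rc-\arccos c\in\pi\mathbb Z. \tag{22}
$$
Here $s$ is fixed first and $M$ is then taken large. Equation (22) is the known spectrum of an empty gap of width $2r$ in a uniform condensate [15,19].

For $r=1$ there is a single pair, with $\cos2c=|c|$, that is, $|c|\approx0.515$. At $M=5$ this gives $|a|\approx9.7$. The simulations in [1], for an impenetrable disk with these parameters, show a single pair with $a=10$. That case lies outside the hypotheses of the theorems, so this agreement is only an indication that the formula has wider validity.

Let us state the limits of the result. The obstacle is smooth and penetrable: its height, of order $M$, is large compared with the chemical potential but small compared with the kinetic energy $M^2/2$. The bound $M_0$ is not explicit, so the theorems do not determine the critical Mach number of [5–7]. Persistence is proved for a long but finite time, and the exponent $1/7$ is not claimed to be optimal.

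In summary, an obstacle in a hypersonic flow of a BEC has been shown to generate the oblique dark solitons (3), with number and slopes given by (19) and (20). In the full nonlinear dynamics, the flow protects them from large disturbances for times far longer than the time of the bending instability.

**References**

[1] G. A. El, A. Gammal, and A. M. Kamchatnov, Phys. Rev. Lett. **97**, 180405 (2006).

[2] A. Amo *et al.*, Science **332**, 1167 (2011).

[3] E. A. Kuznetsov and S. K. Turitsyn, Sov. Phys. JETP **67**, 1583 (1988).

[4] F. Rousset and N. Tzvetkov, arXiv:0910.3789.

[5] A. M. Kamchatnov and L. P. Pitaevskii, Phys. Rev. Lett. **100**, 160402 (2008).

[6] A. M. Kamchatnov and S. V. Korneev, arXiv:1105.0789.

[7] M. A. Hoefer and B. Ilan, arXiv:1105.3702.

[8] G. A. El and A. M. Kamchatnov, Phys. Lett. A **350**, 192 (2006).

[9] G. A. El, A. M. Kamchatnov, V. V. Khodorovskii, E. S. Annibale, and A. Gammal, Phys. Rev. E **80**, 046317 (2009).

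[10] S. Correia, arXiv:1707.00528.

[11] J. Arbunich, J. Faupin, F. Pusateri, and I. M. Sigal, arXiv:2302.10519.

[12] F. Béthuel and J.-C. Saut, Ann. Inst. H. Poincaré Phys. Théor. **70**, 147 (1999).

[13] H. Koch and X. Liao, Adv. Math. **377**, 107467 (2021).

[14] D. Fujiwara, J. Anal. Math. **35**, 41 (1979); Duke Math. J. **47**, 559 (1980).

[15] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **37**, 823 (1973).

[16] B. Wu, J. Liu, and Q. Niu, Phys. Rev. Lett. **88**, 034101 (2002).

[17] S. Cuccagna and R. Jenkins, Commun. Math. Phys. **343**, 921 (2016); arXiv:1410.6887.

[18] G. Teschl, Proc. Amer. Math. Soc. **126**, 2873 (1998).

[19] S. A. Gredeskul and Yu. S. Kivshar, Phys. Rev. Lett. **62**, 977 (1989).
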